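\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cp}{\mathbb{C}}
\newcommand{\Rp}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Au}{\mathcal{A}}
\newcommand{\Bu}{\mathcal{B}}

\title{A cancellation formula for real group orbits\\ on flag ind-varieties of $\SL(\infty,\Cp)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G^0$ be a real form of $G=\SL(\infty,\Cp)$, aligned with an ind-variety of generalized flags $G/P=\varinjlim G_n/P_n$. Ignatyev, Penkov and Wolf proved that a $G^0$-orbit which meets $G_n/P_n$ does so in exactly one $(G^0\cap G_n)$-orbit. We give a short proof of this theorem for all real forms at once. If an element of $G^0\cap G_{n+1}$ carries one point of $G_n/P_n$ to another, then a suitable Schur complement, rescaled to have determinant $1$, is an element of $G^0\cap G_n$ which does the same. Only elementary linear algebra is used.
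\end{abstract}

\section{Introduction}

Witt's cancellation theorem allows one to remove a common orthogonal summand from two isometric Hermitian spaces. One can ask for the same when the spaces carry flags, and when the Hermitian form is replaced by a real or a quaternionic structure. This is a question about the orbits of real forms of the special linear group on flag varieties: can two distinct orbits merge when the flag variety is embedded into a larger one?

The study of real group orbits on finite-dimensional flag varieties goes back to Wolf \cite{Wolf}. Ignatyev, Penkov and Wolf \cite{IPW} carried it over to the ind-group $G=\SL(\infty,\Cp)$, its real forms $G^0=\varinjlim G_n^0$, and the ind-varieties of generalized flags $X=\varinjlim X_n$ of Dimitrov and Penkov \cite{DP}; for a survey see \cite{IP}. Their main theorem \cite[Theorem 3.1]{IPW} says that orbits do not merge: if $G^0$ is aligned with $X$, then the map of orbit sets
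\[
X_n/G_n^0\longrightarrow X_{n+1}/G_{n+1}^0
\]
is injective. Their criteria for the finiteness of $X/G^0$, and for an orbit to be open or closed, rest on this fact.

The proof in \cite{IPW} consists of three separate arguments. The unitary case relies on Huang's classification of flags up to isometry \cite{Huang}. In the real and quaternionic cases one removes a single real or quaternionic coordinate at a time, with different constructions according to the image of the coordinate vector. For maximal generalized flags, Fresse and Penkov \cite[Theorem 1(a)]{FP1} obtained injectivity, also for the other classical ind-groups, from an explicit parametrization of all orbits. In \cite[Lemmas 4.2, 4.3]{FP2} they proved an analogue for complex groups acting on multiple flag varieties, again by removing one line at a time and distinguishing cases.

The aim of this note is to derive the whole of \cite[Theorem 3.1]{IPW} from one formula. Suppose that $g\in G_{n+1}^0$ moves one point of $X_n$ to another. We pass from
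\[
g=\begin{pmatrix}a&b\\c&d\end{pmatrix}\qquad\text{to}\qquad h=a+b(\lambda-d)^{-1}c,
\]
where $\lambda$ is a generic point of the unit circle for the unitary groups, and of the real line for the other real forms. A scalar multiple of $h$ then lies in $G_n^0$ and moves the first point to the second. No invariants of orbits, no version of Witt's theorem, and no induction are needed.

The formula itself is classical. Up to a change of variable, $h$ is the characteristic (or transfer) function of an operator colligation, a notion originating with Liv\v sic, and its unitarity on the circle is well known; see \cite{Brodskii}. Neretin \cite{Neretin} uses such functions to study double cosets of infinite-dimensional classical groups. For a $1\times1$ block $d$ and $\lambda=1$, the formula is the substitution by which Chebolu, McQuillan and Min\'a\v c \cite[Section 2]{CMM} prove Witt cancellation for quadratic forms. Block elimination also underlies the cancellation theorems for modules in \cite{Evans,Warfield}, and a general theory of cancellation for Hermitian objects is developed in \cite{QSS}. What we add is the observation that $h$ transports the flags, so that the choice of $\lambda$ settles the orbit problem for every real form.

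\section{Background}

In this section we fix notation and record a standard fact about determinants.

\subsection{Finite-dimensional case}

Let $U$ be a complex vector space of finite dimension $m\geq1$. By a \emph{structure} on $U$ we mean either a nondegenerate Hermitian form $\omega$, or an antilinear map $\mu\colon U\to U$ with $\mu^2=\id$ (a \emph{real structure}) or $\mu^2=-\id$ (a \emph{quaternionic structure}). An operator \emph{preserves} $\mu$ if it commutes with $\mu$. The elements of $\SL(U)$ preserving the structure form the group $\SU(p,m-p)$, $\SL(m,\Rp)$ or $\SL(m/2,\Hp)$ respectively.

\begin{lemma}\label{lemm:scale}
Let $h\in\GL(U)$ preserve a structure on $U$. If the structure is real, assume that $m$ is odd. Then some scalar multiple of $h$ preserves the structure and has determinant~$1$.
\end{lemma}

\begin{proof}
We need a solution of $t^m\det h=1$, with $|t|=1$ in the case of $\omega$ and with $t\in\Rp$ in the case of $\mu$. For $\omega$ it exists because $|\det h|=1$. For a real structure it exists because $\det h$ is real and $m$ is odd. For a quaternionic structure it exists because $\det h>0$. Indeed, $\mu$ exchanges the generalized eigenspaces of $h$ for $z$ and $\bar z$, and those with real $z$ inherit a quaternionic structure, so have even dimension.
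\end{proof}

\subsection{Real forms of $\SL(\infty,\Cp)$}

Let $V$ be a complex vector space with basis $E=\{e_1,e_2,\ldots\}$. Choose integers $1\leq m_1<m_2<\ldots$ and put
\[
V_n=\langle e_i\mid i\leq m_n\rangle_{\Cp},\qquad C_n=\langle e_i\mid m_n<i\leq m_{n+1}\rangle_{\Cp},
\]
so that $V_{n+1}=V_n\oplus C_n$. Extension by the identity on $C_n$ embeds $G_n=\SL(V_n)$ into $G_{n+1}$, and $G=\SL(\infty,\Cp)$ is the union of these groups.

Fix a Hermitian form $\omega$, or a real or quaternionic structure $\mu$, on $V$. We require that for all $n$:
\begin{itemize}
\item[i)] in the case of $\omega$, the form is nondegenerate on $V_n$ and $\omega(V_n,C_n)=0$;
\item[ii)] in the case of $\mu$, the spaces $V_n$ and $C_n$ are $\mu$-stable, and $m_n$ is odd if $\mu$ is real.
\end{itemize}
These conditions follow from the standing alignment assumptions of \cite[Sections 2, 3]{IPW}. Let $G^0$ be the subgroup of $G$ preserving $\omega$ or $\mu$. Then $G_n^0=G^0\cap G_n$ consists of the elements of $\SL(V_n)$ which preserve the induced structure on $V_n$. In this way one obtains $\SU(p,\infty)$ for $0\leq p<\infty$, $\SU(\infty,\infty)$, $\SL(\infty,\Rp)$ and $\SL(\infty,\Hp)$. This is the full list of real forms of $G$ considered in \cite{IPW}; it comes from Baranov's classification \cite{Baranov}.

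\subsection{Flag ind-varieties}

Following \cite{DP}, a \emph{generalized flag} is a chain $\Fo$ of subspaces of $V$ in which every member has an immediate predecessor or successor, and such that every nonzero vector lies in $F''\setminus F'$ for some consecutive members $F'\subset F''$. Fix a generalized flag $\Fo$ \emph{compatible} with $E$, which means that each $F\in\Fo$ is spanned by a subset of $E$.

Let $X_n$ be the variety of families $\Au=(A_F)_{F\in\Fo}$ of subspaces of $V_n$ such that $\dim A_F=\dim(F\cap V_n)$, and $A_F\subset A_H$ whenever $F\subset H$. It is an ordinary flag variety of $G_n$, with the members of each flag listed with repetitions. Setting $W_F=F\cap C_n$, we have the $G_n$-equivariant closed embedding
\[
\iota_n\colon X_n\to X_{n+1},\qquad (A_F)_{F\in\Fo}\mapsto(A_F\oplus W_F)_{F\in\Fo}.
\]
The limit $X=\varinjlim X_n$ is the \emph{ind-variety of generalized flags} determined by $\Fo$ and $E$. These ind-varieties realize the quotients $G/P$ by splitting parabolic subgroups $P$ \cite{DP}.

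\section{$G^0$-orbits and their finite-dimensional pieces}

We now prove the theorem of Ignatyev, Penkov and Wolf, for any of the real forms $G^0$ and any generalized flag $\Fo$ as above.

\begin{theorem}\label{theo:main}
Every $G_{n+1}^0$-orbit on $X_{n+1}$ which meets $\iota_n(X_n)$ meets it in exactly one $G_n^0$-orbit.
\end{theorem}

\begin{proof}
The intersection is $G_n^0$-stable because $\iota_n$ is equivariant. Let $\Au,\Bu\in X_n$ and $g\in G_{n+1}^0$ satisfy $g\,\iota_n(\Au)=\iota_n(\Bu)$, that is,
\begin{equation}\label{formula:flags}
g(A_F\oplus W_F)=B_F\oplus W_F\qquad\text{for all }F\in\Fo.
\end{equation}
Scalars act trivially on flags. So, by Lemma~\ref{lemm:scale}, it suffices to find an invertible operator $h$ on $V_n$ which maps $\Au$ to $\Bu$ and preserves the structure.

With respect to $V_{n+1}=V_n\oplus C_n$, write
\[
g=\begin{pmatrix}a&b\\c&d\end{pmatrix},\qquad g_\lambda=\begin{pmatrix}a&b\\c&d-\lambda\end{pmatrix}.
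\]
Both $\det(\lambda-d)$ and $\det g_\lambda$ are nonzero polynomials in $\lambda$: the first is monic, and the second equals $1$ at $\lambda=0$. Choose $\lambda$ outside their finitely many roots, with $|\lambda|=1$ in the case of $\omega$ and with $\lambda\in\Rp$ in the case of $\mu$. Put
\[
s=(\lambda-d)^{-1}c\colon V_n\to C_n,\qquad h=a+bs\colon V_n\to V_n.
\]
Since $c+ds=\lambda s$, we have
\begin{equation}\label{formula:key}
g(x+sx)=hx+\lambda sx\qquad\text{for all }x\in V_n.
\end{equation}

\emph{The operator $h$ is invertible.} By \eqref{formula:key}, $hx=g_\lambda(x+sx)$. Both $g_\lambda$ and $x\mapsto x+sx$ are injective.

\emph{It maps $\Au$ to $\Bu$.} By \eqref{formula:flags}, $cA_F\subset W_F$ and $dW_F\subset W_F$. The invertible operator $\lambda-d$ therefore maps the finite-dimensional space $W_F$ onto itself, and so $sA_F\subset W_F$. For $x\in A_F$, the vector \eqref{formula:key} thus lies in $B_F\oplus W_F$, whence $hx\in B_F$. As $\dim A_F=\dim B_F$, we get $hA_F=B_F$.

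\emph{It preserves the structure.} In the case of $\mu$, the blocks $a,b,c,d$ commute with $\mu$, because $g$ does and $V_n$, $C_n$ are $\mu$-stable. Since $\lambda$ is real, $h$ commutes with $\mu$ as well. In the case of $\omega$, the operator $g$ is an isometry and $\omega(V_n,C_n)=0$, so \eqref{formula:key} gives
\[
\omega(x,y)+\omega(sx,sy)=\omega(hx,hy)+|\lambda|^2\,\omega(sx,sy)\qquad\text{for all }x,y\in V_n.
\]
Since $|\lambda|=1$, it follows that $\omega(hx,hy)=\omega(x,y)$.
\end{proof}

As in \cite[Corollary 3.2]{IPW}, the theorem passes to the limit. We regard each $X_n$ as a subset of $X$.

\begin{corollary}
For a $G^0$-orbit $\Omega\subset X$, put $\Omega_n=\Omega\cap X_n$.
\begin{itemize}
\item[\textup{i)}] Each nonempty $\Omega_n$ is one $G_n^0$-orbit.
\item[\textup{ii)}] The orbit $\Omega=\varinjlim\Omega_n$ is a real ind-manifold, i.e., a direct limit of real manifolds under closed embeddings. It is infinite dimensional unless $X$ is a point.
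\end{itemize}
\end{corollary}

\begin{proof}
i) Any two points of $\Omega_n$ lie in one $G_N^0$-orbit for some $N>n$. By Theorem~\ref{theo:main}, the map $X_n/G_n^0\to X_N/G_N^0$ is a composition of injections, so they lie in one $G_n^0$-orbit.

ii) Every orbit of a real form on a finite-dimensional complex flag variety is a real submanifold \cite{Wolf}. Hence each nonempty $\Omega_n=\Omega_{n+1}\cap X_n$ is a closed submanifold of $\Omega_{n+1}$. The Lie algebra of $G_n^0$ spans that of $G_n$ over $\Cp$, so a tangent space of $\Omega_n$ spans that of $X_n$ over $\Cp$. Thus $\dim_{\Rp}\Omega_n\geq\dim_{\Cp}X_n$. If $X$ is not a point, then $\Fo$ has a nonzero proper member $F$. For large $n$ the number $k=\dim(F\cap V_n)$ satisfies $0<k<m_n$, and projection to the grassmannian of $k$-planes in $V_n$ gives $\dim_{\Cp}X_n\geq k(m_n-k)\geq m_n-1$, which tends to infinity.
\end{proof}

\begin{remark}
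The proof of Theorem~\ref{theo:main} does not use that the subspaces $A_F$ form a chain, and $h$ depends only on $g$ and $\lambda$. Hence the theorem holds, with the same proof, for the diagonal action on a product of ind-varieties defined by several generalized flags compatible with $E$.
\end{remark}

\begin{example}
The parity assumption which \cite{IPW} makes for $\SL(\infty,\Rp)$ enters only through Lemma~\ref{lemm:scale}, and it cannot be dropped. The lines $\Cp(e_1+ie_2)$ and $\Cp(e_1-ie_2)$ lie in opposite half-planes of $\mathbb{P}^1(\Cp)$, hence in different $\SL(2,\Rp)$-orbits. In $\mathbb{P}^2(\Cp)$ they are exchanged by $\mathrm{diag}(1,-1,-1)\in\SL(3,\Rp)$.
\end{example}

\end{document}
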